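\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathcal M}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Symmetric flat embeddings of black holes\\ and the number of time dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\small {\bf Abstract.} We prove a Nash theorem for stationary black holes in which the Killing field of a bifurcate horizon extends to the flat ambient space. Such an embedding always exists, and it can be chosen so that the Hawking temperature becomes an Unruh temperature. The number of time dimensions that it needs is governed by rotation, in contrast with the non-symmetric case, where it is governed by causality. One time dimension forces an analytic black hole to be static. A black hole rotating in $m\geq1$ planes needs $m+1$ or $m+2$ on bounded regions, and the choice is controlled by the sign of a curvature at the bifurcation surface.

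In particular, the least number is found for every subextremal Kerr--Newman spacetime. For Kerr it is two if $0<|a|<\sqrt3\,\MM/2$, and three if the rotation is faster.}
\end{quote}

\section{Introduction}

Nash's theorem \cite{Na} realizes every Riemannian manifold as a submanifold of Euclidean space. Greene \cite{Gre} and Clarke \cite{Cl} extended it to indefinite metrics, with a flat ambient space $\R^N_p$ whose index $p$ is allowed to be large. M\"uller and S\'anchez \cite{MS} then showed that one time dimension suffices exactly for the spacetimes with a steep temporal function, and that all globally hyperbolic spacetimes have one (see also \cite{Mi}).

These embeddings disregard isometries. For compact groups acting on compact Riemannian manifolds there is an equivariant Nash theorem \cite{MoS}. The Killing flow of a black hole is of a different nature. It acts as a boost at the bifurcation surface, so it preserves no Riemannian metric, and the reduction to Nash's theorem used in \cite{MS} cannot be made invariant.

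Yet the physical use of embeddings depends on this symmetry. In Fronsdal's embedding of the Kruskal spacetime in $\LL^6$ \cite{Fr}, the Killing flow extends to a boost. Deser and Levin \cite{DL} observed that the Hawking temperature then coincides with the ambient Unruh temperature. This has been verified for many highly symmetric metrics by explicit formulas (for example, in \cite{SDL}). Paston \cite{Pa} proved it for any metric, under the assumption that an embedding of this type exists and covers the horizon. For Kerr, an embedding which crosses the horizon was found only recently, by Markov and Sheykin \cite{MSh}. It has five time dimensions and does not cover the bifurcation surface. We know of no earlier general existence theorem, and of no determination of the number of time dimensions that a rotating black hole requires. Both questions are studied here.

We use the standard model of a bifurcate Killing horizon (compare \cite{KW,RW}). Let $Q$ be a connected $(n-1)$-manifold, and let $s:Q\to\R$ have $0$ as a regular value, with $B=s^{-1}(0)$ compact, connected and non-empty. Put
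\[
M=\{(U,V,q)\in\R^2\times Q:\ UV=s(q)\},\qquad \xi=V\partial_V-U\partial_U,\qquad \omega=U\,dV-V\,dU .
\]
A {\em Kruskal spacetime} is $M$ with a time-orientable Lorentzian metric
\begin{equation}\label{kruskal}
g=k-\Omega\,dU\,dV+\omega\,\beta ,
\end{equation}
where $k$ is a symmetric tensor, $\beta$ a one-form and $\Omega$ a function on $Q$, with $\Omega>0$ on $B$. The Killing field $\xi$ has surface gravity one, and its zero set $\{U=V=0\}$ is identified with $B$. No field equations or causality conditions are imposed. A {\em bounded region} is the part of $M$ over a relatively compact open neighborhood of $B$ in $Q$.

An isometric immersion $u$ in $\R^N_p$ is {\em symmetric} if $du(\xi)=X\circ u$ for a Killing field $X$ of $\R^N_p$. Our first result is that these always exist (Section \ref{s3}).

\begin{theorem}\label{t1}
Every Kruskal spacetime admits a symmetric isometric embedding in some $\R^N_p$ which maps each timelike orbit of $\xi$ onto a plane hyperbola with proper acceleration $1/|\xi|$. Thus the Unruh temperature of the orbit equals its local Hawking temperature $1/(2\pi|\xi|)$.
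\end{theorem}

So we can define $\ind M$ as the least $p$ such that $M$ has a symmetric isometric embedding in some $\R^N_p$, and likewise for a bounded region. Two objects control this number. One is the {\em rotation form} $\theta=\beta/\Omega$, defined near $B$. The other is the sectional curvature $K:B\to\R$ of the planes normal to $B$. The main result is the following (Sections \ref{s3} and \ref{s4}).

\begin{theorem}\label{t2}
Let $M'$ be a bounded region of a Kruskal spacetime, and let $m\geq1$.

(a) If $\xi^\flat\wedge(d\xi^\flat)^m$ does not vanish to infinite order on $B$, then $\ind M'\geq m+1$.

(b) If $(d\theta|_B)^m\not\equiv0$, then $\ind M'\geq m+1$. If in addition $\min K<0$, then $\ind M'\geq m+2$.

(c) If $\theta=dz+\sum_{i=1}^m x_i\,dy_i$ near $B$, for some functions $x_i,y_i,z$, then $\ind M'\leq m+2$. If in addition $\min K>0$, then $\ind M'\leq m+1$.
\end{theorem}

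The lower bounds hold for immersions of arbitrarily small neighborhoods of $B$. The hypotheses in (c) also concern only a neighborhood of $B$. When (b) and (c) apply with the same $m$ and $\min K\neq0$, the index is therefore determined exactly, whatever the metric is away from the horizon.

For the Kerr--Newman family we can also treat the non-compact ends and the case $\min K=0$.

\begin{theorem}\label{t3}
Let $M$ be the Kruskal extension across $r=r_+$ of the whole region $r>r_-$ of the Kerr--Newman spacetime with mass $\MM$, spin $a$ and charge $e$, where $a^2+e^2<\MM^2$. Then
\[
\ind M=\begin{cases}
1&\text{if } a=e=0,\\
2&\text{if } a=0,\ e\neq0,\\
2&\text{if } a\neq0,\ r_+^2>3a^2+2e^2,\\
3&\text{if } a\neq0,\ r_+^2\leq3a^2+2e^2 .
\end{cases}
\]
\end{theorem}

For $a=0$ the embeddings are those of \cite{Fr,DL}. For $e=0$ the threshold is $|a|=\sqrt3\,\MM/2$, the value at which Smarr \cite{Sm} found that the Gauss curvature of the horizon stops being positive. All these spacetimes are globally hyperbolic. So, by \cite{MS}, the additional time dimensions are due only to the symmetry.

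\begin{corollary}\label{c1}
(1) If an analytic Kruskal spacetime admits a smooth symmetric isometric immersion in some $\LL^N$, then $\xi$ is hypersurface orthogonal.

(2) If $n=4$ and $B$ is orientable, every bounded region has index at most four.

(3) The bounded regions of a non-degenerate Myers--Perry black hole with exactly $m\geq1$ non-zero spins have index $m+1$ or $m+2$. The index is $m+1$ if the spins are small.
\end{corollary}

\begin{remark}
We optimize the index and make no claim on the least dimension $N$. Outside the Kerr--Newman family, the sharp upper bounds are proved only for bounded regions. The embeddings in Theorem \ref{t2}(c) are $C^\infty$, and only the flow of $\xi$ is required to extend. For them, $X$ is a boost plus a rotation, and the rotating coordinates vanish to infinite order on the horizon.
\end{remark}

Section \ref{s2} contains the notation and a basic formula. In Section \ref{s3} we prove Theorem \ref{t1} and read the lower bounds from the Taylor series of an embedding at $B$. In Section \ref{s4} a solution near the horizon is extended by Gromov's convex integration, which becomes available with two time dimensions. The remaining positive tensor is induced by small, rapidly rotating circles, a device due to Nash and Poznyak \cite{Po}. Ambient rotations are also used to pass to the orbit space in the explicit constructions described in \cite[Sect.~2]{MSh}. The computations for the Kerr--Newman and Myers--Perry metrics are collected in the Appendix.

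\section{Preliminaries}\label{s2}

Everything is $C^\infty$, and products of one-forms are symmetric. Tensors on $Q$ are pulled back to $M$ without change of notation. The sign $\approx$ means equality up to terms which vanish to infinite order on $B$. Coordinates $(s,x)$ on $Q$ near a point of $B$ give coordinates $(U,V,x)$ on $M$. As $g$ is Lorentzian, $k$ is positive definite on $TB$.

Over $Q^\circ=Q\setminus B$ put $\tau=\frac12\log|V/U|$. Then
\begin{equation}\label{tau}
\xi\tau=1,\qquad \omega=2s\,d\tau,\qquad dU\,dV=\frac{ds^2}{4s}-s\,d\tau^2 .
\end{equation}
On all of $M$ we have
\begin{equation}\label{xiflat}
\xi^\flat=\tfrac12\Omega\,\omega+s\beta,\qquad g(\xi,\xi)=\Omega s .
\end{equation}
Hence, where $\Omega s\neq0$,
\begin{equation}\label{pfaff}
\xi^\flat\wedge(d\xi^\flat)^m=(\Omega s)^{m+1}(d\tau+\theta)\wedge(d\theta)^m .
\end{equation}

Two known theorems will be used.

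\begin{itemize}
\item {\em Nash's theorem} \cite{Na}. Every Riemannian manifold, compact or not, embeds isometrically in some Euclidean space.

\item {\em Gromov's theorem on ample relations} (\cite[2.4.3]{Gro}, \cite[Ch.~18]{EM}). Let $\mathcal R\subset J^1(Y,\R^l)$ be open. Fix a point of $Y$, the value of a jet there, and its differential on a tangent hyperplane. Consider the set of values $v\in\R^l$ of the remaining derivative for which the jet is in $\mathcal R$. Assume that, for all such choices, each connected component of this set has convex hull $\R^l$; then $\mathcal R$ is called {\em ample}. Given a continuous section of $\mathcal R$ which is the jet of a smooth map near a closed set, there is a smooth solution of $\mathcal R$ equal to that map near the closed set. Its values can be made closer to those of the section than any prescribed positive continuous function.
\end{itemize}

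Write the metric of $\R^{2p}_p$ as $\eta=-\sum_{i=0}^{p-1}dU_i\,dV_i$, and let $X_0=\sum_i(V_i\partial_{V_i}-U_i\partial_{U_i})$. For a map $w=(w^-,w^+):Q\to\R^p\times\R^p$ define
\[
\Phi_w=(Uw^-,Vw^+):M\to\R^{2p}_p,\qquad h_w=g-\Phi_w^*\eta .
\]
Then $d\Phi_w(\xi)=X_0\circ\Phi_w$. Since $2U\,dV=ds+\omega$ and $2V\,dU=ds-\omega$,
\begin{equation}\label{pull}
\begin{split}
\Phi_w^*\eta={}&-(w^-\!\cdot w^+)\,dU\,dV+\tfrac12\,\omega\,(w^-\!\cdot dw^+-w^+\!\cdot dw^-)\\
&-\tfrac12\,ds\;d(w^-\!\cdot w^+)-s\,dw^-\!\cdot dw^+ .
\end{split}
\end{equation}
We say that $w$ {\em fits} $g$ if
\begin{equation}\label{fit}
w^-\!\cdot w^+=\Omega,\qquad w^-\!\cdot dw^+=\beta+\tfrac12\,d\Omega .
\end{equation}
In this case $h_w$ is a tensor on $Q$, namely
\begin{equation}\label{hw}
h_w=k+\tfrac12\,ds\,d\Omega+s\,dw^-\!\cdot dw^+ .
\end{equation}

Finally, $g(\partial_U,\partial_V)=-\Omega/2$ on $B$, and $\partial_U,\partial_V$ are null there. So the Gauss equation of any isometric immersion in a flat space gives
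\begin{equation}\label{gauss}
K=\frac4{\Omega^2}\Big(\la \mathrm{II}_{UV},\mathrm{II}_{UV}\ra-\la \mathrm{II}_{UU},\mathrm{II}_{VV}\ra\Big).
\end{equation}

\section{Existence of symmetric embeddings and obstructions on their index}\label{s3}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose an embedding $y:Q\to\R^l$. The forms $dy_i$ span $T^*Q$, so $\beta+\frac12d\Omega=x\cdot dy$ for a smooth map $x:Q\to\R^l$. Then
\[
w^-=(x,\ \Omega-x\cdot y,\ 1),\qquad w^+=(y,\ 1,\ 0)
\]
fits $g$. The tensor $h_w$ on $Q$ is a difference of two Riemannian metrics. Applying Nash's theorem to both, we get an embedding $j$ of $Q$ in a semi-Euclidean space which induces $h_w$. The map $u=(\Phi_w,j)$ is isometric, and symmetric with $X=(X_0,0)$. It is an embedding, because $U$, $V$ and $j$ are among its components.

An orbit is mapped to the curve $c(t)=(e^{-t}Uw^-,e^tVw^+,j)$. If the orbit is timelike, this is a plane hyperbola with $\la c'',c''\ra=-\la c',c'\ra=|\xi|^2$. Its proper acceleration is $1/|\xi|$.
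\end{proof}

\begin{lemma}\label{lK}
At a point of $B$, $K>0$ if and only if $k+\frac12ds\,d\Omega$ is positive definite on the tangent space of $Q$.
\end{lemma}

\begin{proof}
Use the embedding just constructed. By (\ref{hw}), $h_w=k+\frac12ds\,d\Omega$ at the point, and this is positive definite on $TB$. Choose the coordinates $(s,x)$ so that $\partial_s$ is $h_w$-orthogonal to $TB$ there. At the point, $u_{UU}=u_{VV}=0$, and $u_{UV}=(0,\partial_sj)$ is normal. So (\ref{gauss}) reads $K=4h_w(\partial_s,\partial_s)/\Omega^2$.
\end{proof}

Now let $u$ be any symmetric isometric immersion of a neighborhood of $B$ in $E=\R^N_p$. The field $X$ vanishes on $u(B)$. We move the origin to a point of $u(B)$, so that $X$ becomes a skew-adjoint linear map. Decompose
\[
E=E_-\oplus E_+\oplus E_0
\]
into the sums of the generalized eigenspaces of $X$ whose eigenvalues have negative, positive and zero real part. The spaces $E_\pm$ are isotropic, dual to each other and orthogonal to $E_0$. If $l=\dim E_\pm$, then $E_0$ is non-degenerate of index $p-l$. In particular, $l\leq p$. Write $u=u_1+u_0$, with $u_1\in E_-\oplus E_+$ and $u_0\in E_0$. Differentiating $Vu_V-Uu_U=Xu$ gives
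\begin{equation}\label{weights}
X\big(\partial_U^i\partial_V^ju\big)=(j-i)\,\partial_U^i\partial_V^ju\qquad\text{on }B .
\end{equation}

\begin{proposition}\label{pobs}
(1) $\xi^\flat\wedge(d\xi^\flat)^p\approx0$ and $(d\theta|_B)^p=0$.

(2) If $(d\theta|_B)^{p-1}\not\equiv0$, which is automatic for $p=1$, then $l=p$, the space $E_0$ is Euclidean, $X=\pm1$ on $E_\pm$, and $K\geq0$.
\end{proposition}

\begin{proof}
By (\ref{weights}), $X$ annihilates all the Taylor coefficients of $u_0$ along $B$. Hence
\[
\xi^\flat=\la Xu,du\ra\approx\la Xu_1,du_1\ra .
\]
The last form is pulled back from a space of dimension $2l\leq2p$. This proves the first identity in (1).

Compare the coefficients of $UV\,dx^i$ in $\la Xu,du\ra$ and in (\ref{xiflat}). By (\ref{weights}), on $B$,
\[
\beta|_B=\la u_V,du_U\ra-\la u_U,du_V\ra,\qquad \Omega=-2\la u_U,u_V\ra .
\]
Put $v_-=\sqrt{2/\Omega}\,u_U$ and $v_+=\sqrt{2/\Omega}\,u_V$. Then $\la v_-,v_+\ra=-1$ and $\theta|_B=\la v_+,dv_-\ra$. The vectors $v_\pm$ lie in the eigenspaces of $X$ for $\pm1$, which have a common dimension $l'\leq l$. So $\theta|_B$ is pulled back from a quadric of dimension $2l'-1$, and $(d\theta|_B)^{l'}=0$. This completes (1).

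Under the hypothesis of (2) we get $l'=l=p$, which gives the first three assertions. Since $\pm2$ are not eigenvalues, $u_{UU}=u_{VV}=0$ on $B$. The vector $u_{UV}$ and the space $du(TB)$ lie in $E_0$, which is orthogonal to $u_U$ and $u_V$. So $\mathrm{II}_{UV}\in E_0$, and (\ref{gauss}) yields $K\geq0$.
\end{proof}

Parts (a) and (b) of Theorem \ref{t2} follow at once. So does Corollary \ref{c1}(1), since an analytic form $\xi^\flat\wedge d\xi^\flat$ which vanishes to infinite order on $B$ is zero.

\section{Symmetric embeddings with the least index}\label{s4}

We will look for a map $w$ which fits $g$ to infinite order on $B$, and such that $h_w$ is positive definite over $Q^\circ$. Then $h_w$ will be induced by a symmetric map into Euclidean space.

\subsection{Two technical tools}

The first tool handles the Euclidean part.

\begin{definition}
The tensor $h_w$ is {\em tame} over an open set $W\subset Q$ if it is a finite sum
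\begin{equation}\label{tame}
h_w=k'+\sum_j\rho_j^2\,(d\tau+d\zeta_j)^2
\end{equation}
over $W$, where $k'$ is a Riemannian metric on $W$, and $\rho_j,\zeta_j$ are functions on $W$ with $\rho_j\approx0$ and $|d\rho_j|_{k'}$ bounded.
\end{definition}

The following identity produces such sums. Let
\begin{equation}\label{h0}
h=h_0\,d\tau^2+2\,d\tau\Big(h_0\,d\zeta+\sum_{i=1}^Ic_i\,dy_i\Big)+\gamma ,
\end{equation}
with $h_0,\zeta,c_i,y_i,\gamma$ defined on an open subset of $Q^\circ$. For any $\delta>0$,
\begin{equation}\label{split}
\begin{gathered}
h=k'+\sum_{i,\pm}\Big(\frac{h_0}{2I}\pm\frac{c_i}{2\delta}\Big)(d\tau+d\zeta\pm\delta\,dy_i)^2,\\
k'=\gamma-h_0\,d\zeta^2-2\,d\zeta\sum_ic_i\,dy_i-\frac{\delta^2h_0}{I}\sum_idy_i^2 .
\end{gathered}
\end{equation}

\begin{proposition}\label{ptame}
Let $w:Q\to\R^{2p}$ be nowhere zero, with $w^-$ and $w^+$ both non-zero on $B$, and let $h_w>0$ over $Q^\circ$. Suppose that $h_w$ is tame over an open set $W_0\supset B$. Let $Q'\subset Q$ be open, with $\overline{Q'}\setminus W_0$ compact. Then the part of $M$ over $Q'$ has a symmetric isometric embedding in some $\R^N_p$.
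\end{proposition}

\begin{proof}
First, $h_w$ is tame near any $q\in Q^\circ$. Indeed, write it as in (\ref{h0}), where the $y_i$ are coordinates and $\zeta$ is chosen so that all $c_i(q)=0$. Positivity of $h_w$ at $q$ means that $h_0>0$ and $\gamma-h_0\,d\zeta^2>0$. For small $\delta$, the tensor $k'$ and the coefficients in (\ref{split}) are positive at $q$, and hence near $q$.

Cover $\overline{Q'}\setminus W_0$ by finitely many such neighborhoods $W_1,\dots,W_J$. Near $\overline{Q'}$ choose functions $\chi_i$ supported in $W_i$, compactly for $i\geq1$, with $\sum_{i\geq0}\chi_i^2=1$. Multiply the expression (\ref{tame}) on $W_i$ by $\chi_i^2$, cut off its functions $\zeta_j$ outside the support of $\chi_i$, and add. The result has the form (\ref{tame}) near $\overline{Q'}$. Outside a compact set it agrees with the expression on $W_0$, so the bounds hold on $Q'$. Thus $h_w$ is tame over $Q'$.

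For a constant $\lambda>0$, put
\[
Z_j=\lambda^{-1}\rho_j\,e^{i\lambda(\tau+\zeta_j)},
\]
extended by zero where $s=0$. Locally on $M$, the derivatives of $e^{i\lambda\tau}$ are bounded by powers of $1/|s|$. As $\rho_j\approx0$, the functions $Z_j$ are smooth. They satisfy
\[
\xi Z_j=i\lambda Z_j,\qquad |dZ_j|^2=\rho_j^2(d\tau+d\zeta_j)^2+\lambda^{-2}d\rho_j^2 .
\]
For large $\lambda$, the tensor $k'-\lambda^{-2}\sum_jd\rho_j^2$ is a Riemannian metric on $Q'$. Let $\iota$ be a Nash embedding for it. Then $(\Phi_w,(Z_j),\iota)$ is isometric and symmetric, and its target has index $p$.

It remains to recover $(U,V,q)$ continuously from the image. The map $\iota$ determines $q$. Near $B$ both $w^\pm$ are non-zero, so $\Phi_w$ determines $U$ and $V$. Near any other point of $Q'$ it determines one of them, and then $UV=s(q)\neq0$ determines the other.
\end{proof}

The second tool extends solutions of the inequality $h_w>0$. Identify $Q^\circ$ with the slice $\{\tau=0,\ V>0\}$ of $M$. Along it, $TM=\R\xi\oplus TQ^\circ$. By invariance, it suffices to check $h_w>0$ on this slice. The restriction of $\Phi_w$ to the slice is
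\[
\phi=\sqrt{|s|}\,\big(\operatorname{sgn}(s)\,w^-,\ w^+\big),
\]
which is an arbitrary map $Q^\circ\to\R^{2p}$. Since $X_0$ is invertible, the one-jets of $\phi$ correspond bijectively to the linear maps $L:TM\to\R^{2p}$, by
\[
L(\xi)=X_0\phi,\qquad L|_{TQ^\circ}=d\phi .
\]
Let $\mathcal R\subset J^1(Q^\circ,\R^{2p})$ be the open relation $g-L^*\eta>0$.

\begin{lemma}\label{lample}
If $p\geq2$, then $\mathcal R$ is ample.
\end{lemma}

\begin{proof}
Fixing $\phi$ at a point, and $d\phi$ on a hyperplane of $TQ^\circ$, fixes $L$ on a hyperplane $\Pi$ of $TM$. Choose $Y\notin\Pi$ and put $v=L(Y)$. If $g-L^*\eta$ is not positive definite on $\Pi$, no $v$ is admissible. Otherwise the admissible set is $\{v:P(1,v)>0\}$, where
\[
P(t,v)=\min_{x\in\Pi}\big[g(tY+x,tY+x)-\eta(v+Lx,v+Lx)\big].
\]
After a linear change of variables, the bracket is the form $g\oplus(-\eta)$. It has $n-1+p$ positive and $p+1$ negative squares. Minimizing in $x$ removes $n-1$ positive ones. So $P$ is a non-degenerate quadratic form with $p$ positive and $p+1$ negative squares.

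There are three possible types for the hyperplane $t=0$. Accordingly, in suitable affine coordinates, $P(1,v)$ is one of
\[
\begin{array}{ll}
|v'|^2-|v''|^2-1,&\quad (v',v'')\in\R^p\times\R^p,\\[2pt]
|v'|^2-|v''|^2+1,&\quad (v',v'')\in\R^{p-1}\times\R^{p+1},\\[2pt]
|v'|^2-|v''|^2+v''',&\quad (v',v'',v''')\in\R^{p-1}\times\R^p\times\R .
\end{array}
\]
For $p\geq2$, the set where this function is positive is connected in each case. It contains both ends of every line in a $v'$-direction, so its convex hull is $\R^{2p}$.
\end{proof}

Split $\R^{2p}_p=\mathcal N\oplus\mathcal P$, where $\mathcal N=\{U_i=V_i\}$ is negative definite and $\mathcal P=\{U_i=-V_i\}$ is positive definite. Fix a unit timelike vector field $T$ on $M$. Let $\nu$ be the $\mathcal N$-component of $d\Phi_w(T)$ along the slice. Where $h_w>0$, we have $|\nu|>1$.

\begin{proposition}\label{pext}
Let $p\geq2$, let $A\subset Q$ be a closed neighborhood of $B$, and let $W\supset A$ be open. Let $w:W\to\R^{2p}$ be nowhere zero, with $h_w>0$ over $W\setminus B$. Assume that, on $W\setminus A$:

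(i) $w_0^+>|w_0^-|$;

(ii) $\nu$ is homotopic to a constant as a map into $\mathcal N\setminus\{0\}$.

\noindent Then there is a nowhere zero map $\tilde w:Q\to\R^{2p}$, equal to $w$ near $A$, with $h_{\tilde w}>0$ over $Q^\circ$.
\end{proposition}

\begin{proof}
Over $W\setminus A$ write $d\Phi_w=L_{\mathcal N}+L_{\mathcal P}$, so that $g+|L_{\mathcal N}|^2-|L_{\mathcal P}|^2>0$. We deform this section inside $\mathcal R$ in three steps.

First, scale $L_{\mathcal P}$ down to zero. Second, multiply $L_{\mathcal N}|_{T^\perp}$ by a factor $c$ which decreases from $1$ to $0$. This preserves positivity: for $x\perp T$, the value of the new form at $tT+x$ is the value of the old one at $tT+cx$, plus $(1-c^2)g(x,x)$. The section is now $-g(T,\cdot)\,\nu$, and it lies in $\mathcal R$ exactly when $|\nu|>1$. Third, use (ii) to deform $\nu$ to a constant, keeping $|\nu|>1$.

The final section is defined on all of $Q^\circ$. Take as parameter of the homotopy a function on $Q$ equal to $0$ near $A$ and to $1$ near $Q\setminus W$. This gives a section $L'$ of $\mathcal R$ over $Q^\circ$ which equals $d\Phi_w$ near $A$. Its $\mathcal P$-component is $\chi L_{\mathcal P}$, where $0\leq\chi\leq1$, with $\chi=1$ near $A$ and $\chi=0$ near $Q\setminus W$.

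Next we make the underlying map non-zero. The functional $\ell=V_0-U_0$ vanishes on $\mathcal N$, and (i) gives $\ell(d\Phi_w(\xi))>0$ on $W\setminus A$. Choose $v\in\mathcal P$ with $\ell(v)=1$. For a sufficiently small positive function $\varepsilon$,
\[
L''=L'+\varepsilon(1-\chi)\,d\tau\otimes v
\]
is still a section of $\mathcal R$, and $\ell(L''\xi)>0$ outside $A$. So $X_0^{-1}L''(\xi)$ is nowhere zero on $Q^\circ$.

By Lemma \ref{lample} and Gromov's theorem, there is a solution of $\mathcal R$ which agrees with the given one near $A\cap Q^\circ$, and is so close to $X_0^{-1}L''(\xi)$ that it does not vanish. It defines $\tilde w$.
\end{proof}

\subsection{Construction of the embeddings}

The next lemma reduces the problem to the case $K>0$, at the price of one time dimension.

\begin{lemma}\label{lsigma}
There is a function $\sigma$ on $Q$, supported as close to $B$ as desired, such that $g+d\sigma^2$ is a Kruskal metric with the same $\Omega$ and $\beta$, and with $K>0$.
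\end{lemma}

\begin{proof}
Choose $C$ so that $k+\frac12ds\,d\Omega+C^2ds^2$ is positive definite along $B$. On a collar of $B$ put $\sigma=C\delta\chi(s/\delta)$, where $\chi$ has compact support and $\chi'(0)=1$, and extend it by zero. The invariant function $g^{-1}(ds,ds)$ vanishes on $B$. So $g^{-1}(d\sigma,d\sigma)\to0$ uniformly as $\delta\to0$.

For small $\delta$, the tensors $g+t\,d\sigma^2$, $0\leq t\leq1$, are therefore non-degenerate. Hence $g+d\sigma^2$ is Lorentzian. It is time-orientable because its timelike vectors are timelike for $g$. Lemma \ref{lK} gives $K>0$.
\end{proof}

\begin{lemma}\label{lnear}
Assume that $K>0$, and that $\theta=dz+x\cdot dy$ near $B$, with $x,y$ valued in $\R^m$, $m\geq1$. Put $p=m+1$. On a neighborhood $W_B$ of $B$ there is a map $w:W_B\to\R^{2p}$ with $w^-$ and $w^+$ nowhere zero, such that $h_w$ is tame over $W_B$ and positive definite over $W_B\setminus B$. Moreover, conditions (i) and (ii) hold on $W_B\setminus B$.
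\end{lemma}

\begin{proof}
Let $\rho=e^{-1/s^2}$. By (\ref{tau}), the tensor $\hat g=g-\rho^2(d\tau+dz)^2$ has the form (\ref{kruskal}), with
\[
\hat\Omega=\Omega-\rho^2/s,\qquad \hat\beta=\hat\Omega\,dz+\Omega\,x\cdot dy,\qquad \hat k\approx k .
\]
For any constant $c>0$, the map
\[
w^+=c\,e^{z}\hat\Omega^{1/2}\,(1,\ y),\qquad
w^-=c^{-1}e^{-z}\hat\Omega^{-1/2}\,(\hat\Omega-\Omega\,x\cdot y,\ \Omega x)
\]
fits $\hat g$ near $B$. By (\ref{hw}),
\[
h_w=k'+\rho^2(d\tau+dz)^2,
\]
where $k'$ is a tensor on $Q$ equal to $k+\frac12ds\,d\Omega$ along $B$. By Lemma \ref{lK}, $k'$ is Riemannian near $B$. This gives tameness and positivity.

On $B$ we have $dV(T)\neq0$, since $T$ is timelike. For large $c$, it follows that $w_0^+>|w_0^-|$ and $w_0^-dU(T)+w_0^+dV(T)\neq0$ on $B$. The slice approaches $B$ in $M$ as $q$ approaches $B$ in $Q$. So, on a small $W_B$, condition (i) holds and the zeroth coordinate of $\nu$ does not vanish. Then $\nu$ maps each component of $W_B\setminus B$ into an open half-space. As $\mathcal N\setminus\{0\}$ is connected, (ii) follows.
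\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(c)]
Suppose first that $K>0$. Take $w$ from Lemma \ref{lnear}, and a closed neighborhood $A\subset W_B$ of $B$. Extend $w$ by Proposition \ref{pext}, and apply Proposition \ref{ptame} with $W_0$ the interior of $A$. This gives $\ind M'\leq m+1$. In general, embed the metric $g+d\sigma^2$ of Lemma \ref{lsigma}, and add $\sigma$ as a timelike coordinate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}(2),(3)]
For (2), embed a collar of $B$ in $\R^3$. After a cutoff, $\theta$ extends to a one-form on $\R^3$. Integrating it along the lines in the direction of the coordinate $y_3$ gives a function $z$ with $(\theta-dz)(\partial_{y_3})=0$. So $\theta=dz+x_1dy_1+x_2dy_2$, and Theorem \ref{t2}(c) applies with $m=2$.

For (3), combine Proposition \ref{papp} with Theorem \ref{t2}(a),(c). The hypothesis of (a) follows from (\ref{pfaff}) and analyticity.
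\end{proof}

\subsection{The Kerr--Newman spacetimes}

We use the notation of the Appendix. Here $Q=(r_-,\infty)\times S^2$, $s=r_+-r$, and
\[
f=\frac{\Delta}{r^2+a^2},\qquad \Delta=r^2-2\MM r+a^2+e^2,\qquad 2\kappa=f'(r_+).
\]
On the axis of rotation the metric is $-f\,dt^2+dr^2/f$, with $\tau=\kappa t$. For this two-dimensional metric, the map $w=(\sqrt\Omega,\sqrt\Omega)$ fits. For $r>r_+$ it gives $\Phi_w^*\eta=-f\,dt^2+\kappa^{-2}(d\sqrt f)^2$. By analyticity, for all $r>r_-$,
\begin{equation}\label{cr}
h_w=G(r)\,dr^2,\qquad G=\frac{1-f'^2/(4\kappa^2)}{f}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
{\em The static case.} If $a=0$, the same $w$ fits $g$, and $h_w=G\,dr^2+r^2g_{S^2}$. Write $G-1=G_+^2-G_-^2$ with smooth functions $G_\pm$. Then $\Phi_w$, the position vector in $\R^3$, and primitives of $G_\pm$ give a symmetric embedding in $\R^7_2$. If $e=0$, then $G=(1-r_+^4/r^4)/(1-r_+/r)>1$, and $G_-$ can be omitted.

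Let $e\neq0$, and suppose that $u$ is a symmetric immersion in $\LL^N$. By Proposition \ref{pobs}(2), $E_-\oplus E_+$ is a Lorentzian plane on which $X$ is the unit boost, and $E_0$ is Euclidean. Consider a radial timelike curve $U=V\geq0$ starting at $B$, with proper time $\lambda$. Its image by $u_1$ is a timelike curve from the origin, of length at least $\lambda$. Hence, along the curve,
\[
g(\xi,\xi)\geq\la Xu_1,Xu_1\ra=-\la u_1,u_1\ra\geq\lambda^2 .
\]
This is impossible, because $g(\xi,\xi)=-f/\kappa^2\to0$ as $r\to r_-$.

\smallskip
{\em Lower bounds for $a\neq0$.} By Proposition \ref{papp}, $d\theta|_B\neq0$ at the poles, and $\min K$ has the sign of $r_+^2-3a^2-2e^2$. So Theorem \ref{t2}(b) gives the lower bounds, except when $r_+^2=3a^2+2e^2$. In that case, suppose that $u$ is a symmetric immersion with $p=2$.

By Proposition \ref{pobs}(2), we can identify $(E_-\oplus E_+,X)$ with $(\R^4_2,X_0)$. By (\ref{weights}) and Borel's lemma, near a pole $u\approx(\Phi_w,j)$, for some smooth maps $w$ and $j$ on $Q$, with $j$ valued in the Euclidean space $E_0$. Contracting the induced metric with $\xi$ shows that (\ref{fit}) holds to infinite order. So the map $\hat w=w/\sqrt{w^-\!\cdot w^+}$, with values in the three-dimensional quadric $w^-\!\cdot w^+=1$, pulls back the contact form $\alpha=w^-\!\cdot dw^+$ to $\theta$, to infinite order.

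Take Cartesian coordinates $(x^1,x^2)$ on $S^2$ at the pole. By (\ref{theta}), along the axis $\theta$ vanishes and $d\theta$ is a non-zero multiple of $dx^1\wedge dx^2$. Let $v_0,v_1,v_2$ be the images of $\partial_s,\partial_1,\partial_2$ by $d\hat w$ along the axis. At the pole, $v_1$ and $v_2$ span the contact plane. So the covectors $\alpha$, $d\alpha(\cdot,v_1)$, $d\alpha(\cdot,v_2)$ are independent near it. All three annihilate $v_0$ to infinite order, and therefore $v_0\approx0$.

Thus, along the axis, $w$ is $\sqrt\Omega$ times a constant point of the quadric, to infinite order. By (\ref{cr}), $|\partial_sj|^2\approx G$ there. Differentiating $(r^2+a^2)f=\Delta$ gives, at $r=r_+$,
\[
f''=\frac{2(3a^2+2e^2-r_+^2)}{(r_+^2+a^2)^2}=0,\qquad f'''=-\frac{6f'}{r_+^2+a^2}\neq0 .
\]
So $G$ has a simple zero at $r_+$, which contradicts $|\partial_sj|^2\geq0$.

\smallskip
{\em Upper bounds for $a\neq0$.} If $r_+^2\leq3a^2+2e^2$, replace $g$ by the metric $g+d\sigma^2$ of Lemma \ref{lsigma}. It now suffices to find an embedding with $p=2$, knowing that $K>0$. Lemma \ref{lnear}, with $m=1$, provides $w$ near $B$.

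We also define $w$ on two ends, $r>r_2$ and $r_-<r<r_1$, disjoint from $W_B$ and from the support of $\sigma$. For functions $R_0>0$ and $R_1$ of $r$, prescribe $\Phi_w$ on $V>0$ by
\[
(U_0,V_0)=R_0\,(-\tfrac12e^{-\tau},\,2e^{\tau}),\qquad (U_1,V_1)=R_1\,(e^{-\tau},\,e^{\tau}).
\]
Then (i) holds, and
\[
\Phi_w^*\eta=-(R_0^2-R_1^2)\,d\tau^2+dR_0^2-dR_1^2 .
\]
Let $\Lambda$ be a large constant.
\begin{itemize}
\item On the outer end put $R=r$, $R_0=(\Lambda r^2+1)/2$ and $R_1=(\Lambda r^2-1)/2$. Then $\Phi_w^*\eta=-\Lambda r^2d\tau^2$.
\item On the inner end put $R=1$ and $(R_0,R_1)=\sqrt\Lambda\,(\cosh\chi,\sinh\chi)$, where $\Lambda\chi'(r)^2=1+(r^2+a^2)/|\Delta|$. Then $\Phi_w^*\eta=-\Lambda\,d\tau^2-\Lambda\,d\chi^2$. As $g_{rr}=\Sigma/\Delta$ and $\Sigma\leq r^2+a^2$, the coefficient of $dr^2$ in $h_w$ is at least $1$.
\end{itemize}
Let $y_1+iy_2=\mu_1e^{i\psi_1}$. By (\ref{family}) and (\ref{coef}), on both ends
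\[
h_w=R^2(\Lambda+b_0)\,d\tau^2+2R^2d\tau\,(b_1dy_1+b_2dy_2)+\gamma,\qquad \gamma\geq c\,(dr^2+R^2g_{S^2}),
\]
where $c>0$, and $\gamma$, $c$ and the $b_i$ do not depend on $\Lambda$. On the inner end the $b_i$ are smooth up to $r=r_->0$. On the outer end they are smooth in $1/r$ up to $1/r=0$. So $b_i$, $R\,|db_i|_\gamma$ and $|dR|_\gamma$ are bounded.

Apply (\ref{split}) with $\zeta=0$, $I=2$ and $\delta=\Lambda^{-2/3}$. For large $\Lambda$, its coefficients are at least $\Lambda R^2/8$, and $k'\geq\gamma/2$. The square roots of the coefficients have bounded differentials. Hence $h_w$ is positive definite and tame on both ends. Condition (ii) holds there because the ends are simply connected and $\mathcal N$ is a plane.

Let $W$ be the union of $W_B$ and the two ends. Let $A\subset W$ consist of a closed neighborhood of $B$ and two smaller closed ends. The complement of the interior of $A$ is compact. Propositions \ref{pext} and \ref{ptame}, with $Q'=Q$, give the required embedding.
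\end{proof}

\section{Appendix}

In Boyer--Lindquist coordinates, the Kerr--Newman and Myers--Perry \cite{MP} metrics have the common form
\begin{equation}\label{family}
\begin{split}
g={}&-dt^2+r^2d\mu_0^2+\sum_i(r^2+a_i^2)(d\mu_i^2+\mu_i^2d\varphi_i^2)\\
&+\frac{1-f}{F}\Big(dt-\sum_ia_i\mu_i^2\,d\varphi_i\Big)^2+\frac Ff\,dr^2,\qquad
F=1-\sum_i\frac{a_i^2\mu_i^2}{r^2+a_i^2}.
\end{split}
\end{equation}
Here $n\geq4$, $1\leq i\leq\lfloor(n-1)/2\rfloor$, and $(\mu_0,\mu_1e^{i\varphi_1},\dots)$ is a point of $S^{n-2}$; the coordinate $\mu_0$ is absent for odd $n$. For Kerr--Newman, $a_1=a$, $f=\Delta/(r^2+a^2)$ and $F=\Sigma/(r^2+a^2)$, where $\Sigma=r^2+a^2\mu_0^2$. For Myers--Perry, $f=1-2\MM r^\epsilon/\prod_i(r^2+a_i^2)$, where $\epsilon=1$ for even $n$ and $\epsilon=2$ for odd $n$.

Let $r_+>0$ be the largest zero of $f$. Non-degeneracy means that $2\kappa=f'(r_+)>0$. Take $Q=(r_-,\infty)\times S^{n-2}$, where $r_-$ is the next positive zero of $f$, or $0$ if there is none. Put
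\[
s=r_+-r,\qquad \tau=\kappa t,\qquad \psi_i=\varphi_i-\varpi_it,\qquad \varpi_i=\frac{a_i}{r_+^2+a_i^2},
\]
and use the $\psi_i$ as angles on $S^{n-2}$.

\begin{proposition}\label{papp}
The metric (\ref{family}) defines an analytic Kruskal spacetime over $Q$. If $a_1,\dots,a_m$ are its non-zero spins, then:

(1) Near $B$, $\theta=dz+\sum_{i=1}^mx_i\,dy_i$ for some functions $x_i,y_i,z$.

(2) $(d\theta)^m\not\equiv0$. If $n>2m+1$, then $(d\theta|_B)^m\neq0$ at the points with $\mu_1=\dots=\mu_m=0$.

(3) For Myers--Perry with small spins, $K>0$. For Kerr--Newman, $\min K$ has the sign of $r_+^2-3a^2-2e^2$.
\end{proposition}

\begin{proof}
Let $F_+=F|_{r=r_+}$. In the coordinates $(t,r,\mu_i,\psi_i)$,
\begin{equation}\label{coef}
\begin{aligned}
g_{tt}&=-1+\sum_i(r^2+a_i^2)\mu_i^2\varpi_i^2+(1-f)\frac{F_+^2}{F},\\
g_{t\psi_i}&=a_i\mu_i^2\Big[\frac{r^2+a_i^2}{r_+^2+a_i^2}-(1-f)\frac{F_+}{F}\Big].
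\end{aligned}
\end{equation}
Both $g_{tt}$ and the bracket vanish at $r_+$. There, $\partial_rg_{tt}=-2\kappa F_+$, and the derivative of the bracket is
\[
\frac{2r_+}{r_+^2+a_i^2}+2\kappa+\frac{\partial_rF}{F}>0 .
\]
So $\Omega=g_{tt}/(\kappa^2s)$ and $\beta=\sum_ig_{t\psi_i}d\psi_i/(\kappa s)$ are analytic on $Q$, and $\Omega=2F_+/\kappa>0$ on $B$. The function $F/f+\Omega/(4s)$ is analytic as well, since the two poles cancel. By (\ref{tau}), $g$ has the form (\ref{kruskal}). It is time-orientable because $M$ is simply connected.

(1) Near $B$ we have obtained
\begin{equation}\label{theta}
\theta=\kappa\sum_i\frac{g_{t\psi_i}}{g_{tt}}\,d\psi_i=\sum_{i=1}^mH_i\,\mu_i^2\,d\psi_i ,
\end{equation}
with analytic functions $H_i$ which do not vanish. Let $x_i'$ and $y_i$ be the real and imaginary parts of $|H_i|^{1/2}\mu_ie^{i\psi_i}$. The $i$-th term of the sum is $\pm\big(2x_i'\,dy_i-d(x_i'y_i)\big)$.

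(2) If $n>2m+1$, there are points of $B$ with $\mu_1=\dots=\mu_m=0$. At these points, (\ref{theta}) shows that $d\theta|_B$ has rank $2m$. If $n=2m+1$, consider a radial line with $\mu_m=1$. Along it, $(d\theta)^m\neq0$ wherever $\partial_rH_m\neq0$. If the rational function $g_{t\psi_m}/g_{tt}$ were constant on this line, its value would be its limit $1/\varpi_m$ at infinity. But on the line
\[
g_{tt}-\varpi_m\,g_{t\psi_m}=-1+(1-f)F_+/F,
\]
which tends to $-1$.

(3) For Myers--Perry without spin, $K=-f''(r_+)/2>0$, and $K$ depends continuously on the parameters.

In dimension four, let $K_B$ be the Gauss curvature of the totally geodesic surface $B$. Then $2(K-K_B)$ is the trace of the Ricci tensor on the normal plane minus its trace on $TB$. For Kerr--Newman, the Ricci tensor has eigenvalue $-e^2/\Sigma^2$ on the normal plane and $e^2/\Sigma^2$ on $TB$. Moreover, $K_B=(r_+^2+a^2)(r_+^2-3a^2\mu_0^2)/\Sigma^3$ by \cite{Sm}. So
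\[
\Sigma^3K=(r_+^2+a^2)(r_+^2-3a^2\mu_0^2)-2e^2(r_+^2+a^2\mu_0^2).
\]
The right-hand side is least at the poles, where it equals $(r_+^2+a^2)(r_+^2-3a^2-2e^2)$.
\end{proof}

\end{document}
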